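# Short proofs for Fréchet matching with point sets and speed limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the principal theorems in Shahbaz's thesis *Applied Similarity Problems Using Fréchet Distance*. All-points curve matching is shown NP-complete using one point per clause and two further points. The Fréchet distance with speed limits is decided by maintaining one sorted list of quadrants. This also computes the distance exactly in O(n² log² n) time, answering a question left open in the thesis. Subset matching and the free-space map each follow from a short recurrence.

## 1. Results and previous work

The thesis [1] has no single main theorem. It treats three topics: speed limits, the free-space map, and matching a curve to a point set. We prove the principal theorems of all three. The main simplifications are in Theorems 1 and 2. We do not treat the geodesic and DAG extensions in [1].

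Throughout, d ≥ 2 is fixed, P and Q are polygonal curves in ℝᵈ with n and m segments, and δ_F is the Fréchet distance.

**Theorem 1.** Given P, a finite set S and ε, all rational, it is NP-complete to decide whether some polygonal curve Q with vertex set exactly S satisfies δ_F(P,Q) ≤ ε. Vertices may be repeated.

This is due to Maheshwari, Sack and Shahbaz ([2], [1, Ch. 7]) and, independently, to Accisano and Üngör [3]. The first proof threads two routes through a chain of squares and verifies them with four tables of positions and a list of forbidden transitions. The second starts from a restricted form of (3,B2)-SAT and uses corner gadgets of varying angles, return paths and a global layout. Later reductions for related problems [4, 5] also start from (3,B2)-SAT.

We keep the outline of [2, 3]: one point per clause and one subcurve per variable. The new idea is to encode a truth value by the *direction* in which a single edge is traversed. No variable needs points of its own.

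**Theorem 2.** Suppose each segment of P and Q has a lower and an upper speed limit, and let δ be the resulting Fréchet distance. One can decide whether δ ≤ ε in O(nm log(nm)) time, and compute δ in O(nm log²(nm)) time.

For m ≤ n, Maheshwari, Sack, Shahbaz and Zarrabi-Zadeh gave an O(n² log n) decision algorithm ([6], [1, Ch. 3]). It maintains two kinds of reachable intervals, some overlapping and lazily evaluated, in trees that are split and joined at every cell. The report [6] also claimed O(n² log² n) time for computing δ. The thesis records Alt's objection to that use of parametric search, gives O(n³ log n) instead, and asks for anything faster.

We turn the travel-time tables of [6] into global coordinates in which unreachable regions are fixed quadrants. Nothing has to be projected, split or joined, and parametric search applies directly.

**Theorem 3.** Given P and a set S of k points, one can decide in O(nk²) time whether some curve Q with vertices in S satisfies δ_F(P,Q) ≤ ε. An optimal Q with at most 2n+1 vertices can be computed in O(nk² log(nk)) time.

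The proof in [7] and [1, Ch. 6] relies on a lemma of Alt, Efrat, Rote and Wenk [8] to compute long-range pointers. We keep the "earliest entry" idea of [7] and eliminate the pointers. The size bound O(min{n,k}) in [1] follows if size counts distinct vertices. It cannot count repetitions, as a curve P that zigzags between two points shows.

**Theorem 4 (free-space map).** Fix ε. For a point u on the bottom side of the free-space diagram, let R(u) be the set of top points reachable from u, and let R be the union of these sets. In O(nm) time and space one can compute R and cut each bottom grid edge into O(m) pieces, with the following property. Given the piece containing u, one finds in O(1) time either that R(u) is empty, or its extreme points ℓ(u) and r(u), in which case

R(u) = R ∩ [ℓ(u), r(u)].

Locating the piece takes O(log m) time.

This is from [9] and [1, Ch. 5]. The simplest related argument I know is the closed-curve algorithm of Schlesinger, Vodolazskiy and Yakovenko [10], which updates deques by nine rules. We use their deque idea, but one recurrence replaces the rules. A similar propagation of costs appears in [11].

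## 2. Conventions and standard tools

A man walks along P and a dog along Q, neither moving backwards. We constantly use:

**Convexity.** If both move at constant velocity, and they are within ε at the start and at the end, then they are within ε throughout.

The *free-space diagram* is the rectangle of parameter pairs (x,y), with one cell for each pair of segments. A point is *free* if |P(x) − Q(y)| ≤ ε. The free part of a cell is closed and convex, so each grid edge has one, possibly empty, *free interval*.

Running times refer to the real RAM with square roots. Besides the NP-completeness of SAT, we cite two results.

**Alt–Godau [12].** The infimum defining δ_F is attained. We have δ_F ≤ ε exactly when a monotone free path joins the lower left corner to the upper right corner. This can be decided with O(nm) comparisons between endpoints of free intervals.

**Parametric search [13, 14].** Suppose δ ∈ [0,∞] and "δ ≤ ε?" can be decided in time T. Consider L quantities depending on ε. Suppose that for any two of them we can split [0,∞), in O(1) time, into O(1) intervals on which their order is constant. Then in O((L+T) log L) time we find either that δ = 0, or values ε₁ < δ ≤ ε₂ such that the order of all the quantities, including ties, is constant on (ε₁,ε₂).

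Consequently, if this order determines a test that is false below δ and true above δ, then δ = ε₂.

Our quantities are ε itself, constants, and affine functions of the points where a line meets a sphere of radius ε. The last have the form

c + c′√(max{0, ε² − ρ²}).  (1)

Equating two such expressions and squaring twice gives an equation of degree at most two in ε². The hypothesis on comparisons therefore holds.

## 3. Proof of Theorem 1

### The reduction

Take a CNF formula with variables x₁,…,x_N and clauses C₁,…,C_K. In a coordinate plane put

s = (0,−5), w = (0,−2), o = (0,0), h = (0,1),

p_j = (j/K, 1), c_j = (j/K, 3) for 1 ≤ j ≤ K.

Let **S = {s, h, c₁,…,c_K}** and **ε = 2**.

Call the path o → p_j → o a *probe* of C_j, and call o → w → o the *dip*. The curve P consists of N loops. In loop i the man

1. walks from s to o;
2. probes each clause containing x_i;
3. makes the dip;
4. probes each clause containing ¬x_i;
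5. walks from o to s.

The construction takes polynomial time.

### An assignment gives a curve

Suppose x_i is true. In stage 1 the dog goes from s to h. During each probe in stage 2 it goes h → c_j → h. This is allowed because |o − h| = 1 and |p_j − c_j| = 2.

The dog then starts down the edge h → s and pauses at its interior point o. It waits there during stages 3 and 4, which is allowed because |o − w| = 2 and |o − p_j| ≤ √2. In stage 5 it walks to s with the man.

If x_i is false, the dog does the reverse. It starts up the edge s → h, waits at o during stages 2 and 3, and continues to h. It then visits the clause points of stage 4 and returns from h to s.

For a satisfying assignment, every point of S becomes a vertex of the dog's curve.

### A curve gives an assignment

Fix a curve Q with vertex set S and a walk with leash 2. During stages 2–4 the man has height at least −2, so the dog is never at s.

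When the man is at w in loop i, the dog has height at most 0. All points of S except s have positive height. Hence the dog is in the interior of an edge that has s as one endpoint.

- If the edge leads **to** s, set x_i true. The dog's next vertex is s, so it visits no vertex during stage 4.
- If the edge comes **from** s, set x_i false. The dog's previous vertex was s, so it visited no vertex during stage 2.

Thus the dog can visit a vertex during a probe only if the literal responsible for that probe is true.

Each c_j is a vertex of Q and has height 3, while the man's height never exceeds 1. So when the dog visits c_j, the man is at p_j, probing C_j. Hence C_j contains a true literal.

### Membership in NP

Repetitions are allowed, so we must bound the length of a witness. Given a feasible walk, assign each vertex occurrence of Q, in order, to the segment of P that the man is then on. Keep one occurrence of each point of S, and the first and last occurrences assigned to each segment. Delete the rest.

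Each resulting shortcut is matched to part of a single segment of P, so it is valid by convexity. At most |S| + 2n vertices remain. The Alt–Godau test verifies this witness in polynomial time, since it compares numbers a ± √b with a and b rational of polynomial length. ∎

## 4. Proof of Theorem 2

Parametrize P and Q by arc length on [0,X] and [0,Y]. Each segment has positive length and limits 0 ≤ v⁻ ≤ v⁺ ≤ ∞. We assume v⁺ > 0 and v⁻ < ∞, since otherwise the segment cannot be traversed.

In a *legal walk*, the man and the dog start together, finish together, and obey the limits. The distance δ is the infimum of the leash lengths of legal walks, or ∞ if there are none.

Assume first that all limits are positive and finite. We remove this assumption at the end.

### Two coordinates

Let a(x) and A(x) be the least and greatest times in which the man can reach x. Define b(y) and B(y) likewise for the dog. Put

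**f(x,y) = A(x) − b(y), g(x,y) = B(y) − a(x).**

These functions are continuous and affine on each cell. After computing prefix sums, we can evaluate them in a given cell in O(1) time.

Let p ≤ q coordinatewise be points of one cell. The walkers can move from p to q in a common time exactly when the intervals [Δa, ΔA] and [Δb, ΔB] meet, that is, when

f(p) ≤ f(q) and g(p) ≤ g(q).

Call such a move a *step*. A point is *reachable* if a chain of steps through free points leads to it from the origin. Otherwise it is *dead*.

Any legal walk can be cut into steps, and any step can be made at constant speeds. By convexity, a legal walk with leash ε exists exactly when (X,Y) is reachable.

### The algorithm

The *shadow* (F,G) is the set {z : f(z) < F and g(z) < G}. It *dominates* (F′,G′) if F′ ≤ F and G′ ≤ G.

The *entry side* of a cell consists of its left and bottom edges, and its *exit side* of its top and right edges. Orient both from the upper left corner to the lower right corner.

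> Reject if the origin is not free. Store the shadows (0,∞) and (∞,0).
>
> Process the rows from bottom to top, each from left to right. In each cell, take each of the at most three maximal non-free arcs of the exit side. Let its ends be p and q, with p first.
>
> 1. Let F be the first coordinate of the stored shadow containing q, or f(q) if there is none.
> 2. Let G be the second coordinate of the stored shadow containing p, or g(p) if there is none.
> 3. Delete the stored shadows that (F,G) dominates, and store (F,G).
>
> Accept if and only if (X,Y) lies in no stored shadow.

### Correctness

Let Γ be the staircase from (0,Y) to (X,0) that separates processed from unprocessed cells. Along Γ, f strictly increases and g strictly decreases. The *trace* of a shadow is its intersection with Γ. It is a relatively open arc, possibly empty.

**Invariant.** *After each cell, the traces of the stored shadows are pairwise disjoint, and their union is the set of dead points of Γ.*

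Initially Γ consists of the left and bottom sides of the diagram. Apart from the origin, f < 0 on the first and g < 0 on the second, so the invariant holds. At the end Γ contains (X,Y), so the invariant proves correctness.

*Advancing Γ.* Processing a cell replaces its entry side E by its exit side E′. For z ∈ E′ put

W(z) = {w ∈ E : f(w) ≤ f(z) and g(w) ≤ g(z)}.

This set is nonempty, as one sees by walking backwards from z at legal speeds.

Every w ∈ W(z) satisfies w ≤ z. Indeed, if w were to the right of z, it would lie on the bottom edge, giving f(w) > f(z). The other coordinate is symmetric. So W(z) is exactly the set of points of E with a step to z.

The arcs E and E′ have the same ends, and f and g are continuous and strictly monotone on each. Hence W(z) is a closed arc with f = f(z) at one end and g = g(z) at the other. It follows that

*a shadow contains z if and only if it contains all of W(z).*  (2)

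In particular, the traces remain disjoint after the advance.

Now let z ∈ E′ be free. Every walk to z passes through E, so z is dead exactly when all of W(z) is dead. Since W(z) is connected and the old traces are disjoint and open, this happens exactly when W(z) lies in a single stored shadow. By (2), this means that z lies in a stored shadow.

Thus the traces still contain only dead points. The only dead points they can miss are non-free points in the interior of E′.

*Inserting a shadow.* Consider one non-free arc, with ends p and q. Every point strictly between p and q lies in the new shadow (F,G).

A point z of Γ at or after q has g(z) ≤ g(q) < G. So it lies in the new shadow exactly when f(z) < F, which holds exactly when a stored shadow contains both q and z. The symmetric statement holds at or before p. The insertion therefore adds precisely the open arc pq to the covered set. The deletions lose nothing, because deleted shadows are contained in the new one.

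Suppose the trace of an old shadow (F′,G′) meets the new trace. By the preceding paragraph and disjointness, it contains a point z of the closed arc pq. Then g(q) ≤ g(z) < G′. So either this shadow contains q and F′ = F, or else F′ ≤ f(q) ≤ F. Symmetrically, G′ ≤ G. The old shadow is therefore deleted, and the traces stay disjoint.

Once all the non-free arcs have been handled, the invariant holds again.

### Running time and optimization

No stored shadow dominates another, since an old shadow dominating the new one would meet its trace and be deleted. So the order by increasing F is also the order by decreasing G. Keep the shadows in one balanced search tree in this order.

To find a shadow containing z, test the first one with F > f(z). The shadows dominated by a new one are consecutive. There are at most 3nm + 2 insertions, and no more deletions, so the total time is O(nm log(nm)).

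Apart from finding the free intervals, the algorithm only compares values of f, or values of g, at grid vertices and ends of free intervals. Its outcome is thus determined by the order of O(nm) quantities of the kind described in Section 2. Parametric search computes δ in O(nm log²(nm)) time.

The concern in [1] was that comparisons involve offsets depending on both endpoints, and so might not be transitive. The coordinates f and g absorb these offsets.

### Zero and infinite limits

Replace lower limits 0 by 1/M and upper limits ∞ by M, for large M. Call the resulting distance δ_M. We claim that δ_M decreases to δ as M → ∞.

Take any legal walk for the original limits, and make it piecewise linear by convexity. On each segment, average the walker's position with that of the constant-speed motion having the same entry and exit times, giving the latter weight λ > 0. The walk stays legal, its speeds are bounded away from 0 and ∞, and its leash grows by at most λ(X+Y). This proves the claim.

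Hence the test "the algorithm accepts ε for all large M" is true for ε > δ and false for ε < δ. Each finite value of f or g that we compare has the form αM + β + γ/M, with coefficients of the form (1). We run the test by comparing the triples (α,β,γ) lexicographically.

Finally, δ ≤ ε holds exactly when the test succeeds at all values slightly larger than ε. To decide this, resolve each comparison on the interval immediately to the right of ε. Each comparison still takes O(1) time, so both bounds are unchanged. ∎

## 5. Proof of Theorem 3

Parametrize P on [0,n], with its vertices at the integers. Let D(t) be the closed ball of radius ε about P(t). Regard each ordered pair uv of points of S, including u = v, as an edge parametrized on [0,1]. We may assume that the dog's curve starts with an edge uu.

Define two families of closed intervals:

- I_i(uv) is the set of parameters at which uv lies in D(i).
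- J_i(v) = {t ∈ [i−1,i] : v ∈ D(t)}.

Let r_i(uv) be the earliest position on uv that the dog can occupy when the man is at P(i), over all partial walks with leash ε. Use the convention min ∅ = ∞. Then r₀(uv) is 0 if u ∈ D(0), and ∞ otherwise. For i = 1,…,n compute:

> τ_i = min {t : t ∈ J_i(v) and r_{i−1}(uv) < ∞ for some u, v};
>
> V_i = {u ∈ S : J_i(u) contains a point ≥ τ_i};
>
> r_i(uv) = min I_i(uv) if u ∈ V_i, and otherwise
> r_i(uv) = min {t ∈ I_i(uv) : t ≥ r_{i−1}(uv)}.

We claim that V_i is exactly the set of vertices the dog can visit while the man is in [i−1,i].

To visit a vertex during this period, the dog must finish the edge it is on when the man reaches P(i−1). It cannot do so before τ_i. Conversely, by convexity, it can finish a minimizing edge at τ_i and then go straight to any point of V_i. This proves the claim.

If u ∈ V_i, convexity lets the dog continue from u to any position in I_i(uv). If u ∉ V_i, a dog on uv must already have been on that edge when the man was at P(i−1). By convexity it can reach exactly those positions of I_i(uv) that are at least r_{i−1}(uv). This proves the recurrence.

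A suitable Q exists exactly when V_n meets D(n). Each round takes O(k²) time. Tracing the choices backwards gives Q, with a starting vertex and at most two further vertices per round.

In particular, only finitely many curves need to be considered, so the optimum is attained. The outcome depends only on the order of O(nk²) quantities describing the intervals. Parametric search finds the optimum in O(nk² log(nk)) time, and one more run produces Q. ∎

## 6. Proof of Theorem 4

Use unit cells, and let "reachable" refer to monotone free paths. Give the top point (v,m) the cost v when computing ℓ, and the cost −v when computing r.

Parametrize each grid edge e on [0,1], rightwards or upwards. Let μ_e(t) be the least cost of a top point reachable from a point of e with parameter at least t, or ∞ if there is none. This function is nondecreasing. At a free parameter t, it equals the least cost reachable from that point itself, since a path can slide along the free interval.

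On the top and right sides of the diagram, a path can only follow the boundary. There, one scan computes every μ_e, each with O(1) linear pieces.

Process the cells from the upper right to the lower left. Let e be the left or bottom edge of a cell, e′ the opposite edge, and e″ the other exit edge. If e has no free point, then μ_e = ∞. Otherwise let [a,b] be its free interval. Then

> μ_e(t) = min { μ_{e′}(max{t,a}), μ_{e″}(0) } for t ≤ b, and μ_e(t) = ∞ for t > b.

Indeed, any path counted by μ_e(t) meets e″, or meets e′ at a parameter at least max{t,a}. By convexity, every free point of either kind is reachable from parameter max{t,a} on e.

Store each function as a deque of linear pieces, recording which endpoints belong to each piece. In each cell, first save the two values μ_{e′}(0) and μ_{e″}(0). Then turn the deque for e′ into the deque for e:

1. Overwrite the prefix [0,a] with the value at a.
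2. Overwrite the suffix on which the function exceeds μ_{e″}(0) with that value.
3. Overwrite the suffix (b,1] with ∞.

Each operation pops some pieces, trims at most one, and pushes at most one. Each deque is passed along a single row or column and is never copied. So the total time is O(nm), and each bottom edge ends with O(m) pieces. Merge the pieces for the two costs, together with the ends of the free interval, into one sorted array per bottom edge. This gives the stated query times.

The same computation on the diagram rotated by 180° gives R, as at most one interval on each top edge.

It remains to show R ∩ [ℓ(u), r(u)] ⊆ R(u), since the other inclusion is immediate. This is the crossing argument of [12]. Let v ∈ [ℓ(u), r(u)] be reachable from a bottom point u′. If u′ ≤ u, a path from u′ to v meets a path from u to ℓ(u). If u′ ≥ u, it meets a path from u to r(u). Switching paths at a meeting point gives a path from u to v. ∎

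The decision bounds for partial and closed curve matching in [1] follow. Partial matching asks whether R is nonempty. Closed-curve matching asks whether u + n ∈ R(u) for some u in the doubled diagram [12]. On each of the O(nm) pieces, this is a constant number of linear inequalities in u. Both problems therefore take O(nm) time.
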